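\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\CB}{\mathbb{B}}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\length}{length}
\newcommand{\parbf}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\parit}[1]{\par\medskip\noindent\textit{#1}}
\newcommand{\qeds}{\qed\par\medskip}

\swapnumbers
\newtheorem{conj}{Conjecture}
\newtheorem{pulltight}[conj]{Pull-tight theorem}
\newtheorem{noloops}[conj]{No-loops theorem}
\newtheorem{corner}[conj]{Corner lemma}

\begin{document}

\title{Parallel cuts rule out geodesic loops in braid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dmitri Panov and Anton Petrunin showed that the length of a tight simple curve is a convex function on the braid space, and deduced that this space has no geodesic loops.
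We give a simpler proof of both statements.
The curve is cut by parallel lines, and the midpoint inequality is checked for each piece.
\end{abstract}

This note is a reply to the letter of Dmitri Panov and Anton Petrunin \cite{letter}.
It proves the same theorems with fewer tools, and it can be read without the letter.

Denote by $\WW^n\subset\CC^n$ the set of arrays of $n$ distinct points in the plane; these points are called \emph{punctures}.
Lift the Euclidean length metric to the universal cover $\tilde\WW^n$ and complete it; the result is the \emph{braid space} $\CB^n$.
Each point of $\CB^n$ still has its punctures $p_1,\ldots,p_n$, but some of them may coincide.
Points of $\tilde\WW^n$ will be called \emph{regular}.

Interest in these spaces comes from a family of conjectures stated by Ruth Charney and Michael Davis \cite{cd95}, Daniel Allcock \cite{allcock}, and Panov and Petrunin \cite{pp16}.
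Here is the case that concerns us.

\begin{conj}
All braid spaces are $\CAT(0)$.
\end{conj}

It is known for $n\le3$ \cite{cd93,pp16}, and Ruth Charney settled its real version for $n=4$ \cite{charney}.
We only treat two of its expected consequences.

Choose a regular point and a simple closed curve that avoids its punctures.
Moving punctures drag the curve along, so every regular point $y$ gets an isotopy class of simple closed curves.
Polygonal curves in this class will be called \emph{curves for}~$y$.
The corresponding \emph{pull-tight function} on $\CB^n$ is
\[f(x)=\liminf_{y\to x}\ \inf\{\,\length\alpha : \alpha\text{ is a curve for }y\,\};\]
it is lower semicontinuous by definition.
(The letter also allows open curves.
They are not needed for loops, and the postscript reduces them to closed ones.)

\begin{pulltight}\label{thm:pull-tight}
Any pull-tight function is finite, and it is continuous and convex along every geodesic in $\CB^n$.
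\end{pulltight}

To prove it, we separate the punctures of a point $x$ by parallel lines, keeping the coinciding ones together.
The lines cut the curves for all nearby points into arcs in the same pattern.
If $x$ is a midpoint of two such points, then we average the endpoints of corresponding arcs and compare the lengths one arc at a time.

\medskip

By a \emph{geodesic loop} we mean a nonconstant closed curve that is a local geodesic everywhere, except possibly at its base point.

\begin{noloops}\label{thm:no-loops}
For every $n\ge1$, there are no geodesic loops in $\CB^n$.
\end{noloops}

Indeed, convexity will show that no two punctures get farther apart along a loop than they were at the start.
It remains to add a motionless puncture far away.

\medskip

Both theorems are due to Panov and Petrunin.
So are the pull-tight functions, which they trace to an answer of Ian Agol \cite{agol}, and the idea of moving all the punctures that lie on one side of a corner; this idea drives our Lemma~\ref{lem:corner} as well.
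Their proof follows the tight curve in time.
It needs a bound on the number of collisions, a list of possible events, a blow-up at each collision, Busemann functions on limit $\CAT(0)$ spaces, and an energy identity.
None of these appear below; we never even tighten the curve.
A similar convexity statement for stability conditions on K3 categories has been announced by Yu-Wei Fan, Tsung-Ju Lee, and Chunyi Li \cite{fll}, with the proof left to a sequel.

\section{No-loops theorem}

\parbf{Cones.}
Homotheties of the plane with center $c$ make $\CB^k$ a Euclidean cone; its tip is the only point with all punctures at $c$.
Let us recall why $\CB^n$ is a cone near any point $x$; compare to \cite[Section~6]{allcock}.

The punctures of $x$ form \emph{clusters}, say of sizes $k_1,\ldots,k_r$, located at distinct points $c_1,\ldots,c_r$.
Choose disjoint open convex sets $S_j\ni c_j$, and let $\Omega\subset\WW^n$ consist of the arrays with the $j$-th cluster in $S_j$ for each $j$.
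The inclusion $\Omega\to\WW^{k_1}\times\ldots\times\WW^{k_r}$ is a homotopy equivalence, and it factors through $\WW^n$.
Hence each component of the inverse image of $\Omega$ in $\tilde\WW^n$ is a universal cover of $\Omega$.
One such component, say $U$, contains all regular points near $x$.
It follows that a small ball around $x$ is isometric to a ball around the tip of the cone
\[\CB^{k_1}\times\ldots\times\CB^{k_r}.\]
For a point $y$ in this ball, we write $y^j$ for its projection to $\CB^{k_j}$.
For $0<\delta\le1$, we write $\delta\cdot y$ for the result of shrinking each cluster toward its point $c_j$ by the factor~$\delta$.

We need two properties of Euclidean cones \cite[I.5]{bh}; here $d$ is the metric and $|q|$ is the distance from $q$ to the tip.
First, geodesics that start at the tip are radial.\footnote{The same holds for a local geodesic that merely tends to the tip, since $|\gamma(t)|^2$ is a monic quadratic polynomial along any unit-speed local geodesic $\gamma$. In particular, a geodesic loop starts and ends with geodesic segments.}
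Second, if the tip is a midpoint of $a$ and $b$, then
\begin{equation}\label{eq:cone}
d(a,q)+d(b,q)\ge2\cdot|q|\quad\text{for any }q.
\end{equation}
Indeed, $d(a,q)\ge|q|-|a|\cdot\cos\measuredangle(a,q)$, the same holds for $b$, and the two angles add up to at least $\pi$.

\parbf{Proof of \ref{thm:no-loops} modulo \ref{thm:pull-tight}.}
Let $\gamma$ be a geodesic loop with base point $x=\gamma(0)$ and punctures $p_i(t)$.
Let us show that
\begin{equation}\label{eq:apart}
|p_i(t)-p_j(t)|\le|p_i(0)-p_j(0)|.
\end{equation}
Choose a regular point $y$ near $x$ with no three punctures on a line.
Collinearity is a polynomial condition on $\delta$, so $\delta\cdot y$ has the same property for all small $\delta$.
For these $\delta$, the boundaries of thin neighborhoods of the segments $[p_i(\delta\cdot y),p_j(\delta\cdot y)]$ define one and the same pull-tight function $f$.
Hence $f(x)\le2\cdot|p_i(0)-p_j(0)|$.
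On the other hand, a curve that surrounds two punctures is at least twice as long as the distance between them.
Since $f\circ\gamma$ is convex and equals $f(x)$ at both ends, we get
$2\cdot|p_i(t)-p_j(t)|\le f(\gamma(t))\le f(x)$,
and \eqref{eq:apart} follows.

Now choose an open disc $\Delta$ that contains all $p_i(t)$, and a point $z\notin\Delta$.
The regular points with punctures in $\Delta$ form a simply connected set, so adding a puncture at $z$ lifts to a length-preserving map from this set to $\tilde\WW^{n+1}$.
This map extends to the completions, and forgetting $z$ is its 1-Lipschitz left inverse.
Therefore it sends $\gamma$ to a geodesic loop in $\CB^{n+1}$.
Applying \eqref{eq:apart} to the new loop, we get
\[|p_i(t)-z|\le|p_i(0)-z|\quad\text{for any }z\notin\Delta.\]
If $p_i(t)\ne p_i(0)$, this fails for $z$ on the extension of $[p_i(t),p_i(0)]$ beyond $p_i(0)$.
So no puncture moves.
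But $\gamma$ leaves $x$ radially, a contradiction.
\qeds

\section{Pull-tight theorem}

\parbf{Corners.}
In the following lemma, the tip of $\CB^k$ has all punctures at $0$.
One should think of $y_0$ and $y_1$ as the moments before and after a collision.

\begin{corner}\label{lem:corner}
Let $y_s$, $0\le s\le1$, be a path in $\tilde\WW^k$ such that, for some $\eta>0$,
\begin{equation}\label{eq:eta}
d(y_0,q)+d(y_1,q)\ge2\cdot|q|-\eta\quad\text{for any }q\in\CB^k.
\end{equation}
Let $\alpha_s$ be an isotopy of polygonal arcs with endpoints $v_s$ and $w_s$.
Suppose that $v=\frac12\cdot(v_0+v_1)$ and $w=\frac12\cdot(w_0+w_1)$ are not parallel.
Suppose also that, for all large $R$ and all $s$, the arc $\alpha_s$ and the broken line $v_s,\ R\cdot v,\ R\cdot w,\ w_s$ bound a simple polygon $P_s$ with at least one puncture of $y_s$ inside and none on the boundary.
Then
\[\length\alpha_0+\length\alpha_1\ge2\cdot(|v|+|w|)-2\cdot\eta.\]
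\end{corner}

\begin{center}
\begin{tikzpicture}[scale=1.1]
\filldraw[fill=black!8] (-3,1.8)--(-1,.6)--(-.45,.15)--(-.5,-.45)--(.05,-.55)--(.1,.25)--(.55,.3)--(1,.7)--(3,2.1)--cycle;
\draw[very thick] (-1,.6)--(-.45,.15)--(-.5,-.45)--(.05,-.55)--(.1,.25)--(.55,.3)--(1,.7);
\draw[dashed] (-.484,-.264)--(.07,-.236);
\fill (-.2,-.25) circle (1.3pt);
\fill (.2,.6) circle (1.3pt);
\draw (.45,-.05) circle (1.3pt);
\node[left] at (-3,1.8) {$\hat v$};
\node[right] at (3,2.1) {$\hat w$};
\node[below left] at (-1,.6) {$v_s$};
\node[below right] at (1,.7) {$w_s$};
\node[left] at (-.5,-.35) {$\alpha_s$};
\node at (0,1.35) {$P_s$};
\end{tikzpicture}
\end{center}

\parbf{Proof.}
Set $\hat v=R\cdot v$ and $\hat w=R\cdot w$; the symbols $O$ and $o$ refer to $R\to\infty$.
Call the punctures in $P_s$ \emph{inner} and the others \emph{outer}.
Let $m\ge1$ be the number of inner punctures; it does not depend on $s$.

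\parit{Chords.}
Denote by $g_i(s)$ and $h_i(s)$ the distances from an inner puncture $p_i$ to $\hat v$ and $\hat w$ in the length metric of $P_s$.
Draw the chord of $P_s$ through $p_i$ parallel to $[\hat v,\hat w]$.
Its ends lie on the other boundary path from $\hat v$ to $\hat w$, so the chord is a shortcut for this path.
Hence
\begin{equation}\label{eq:chord}
g_i(s)+h_i(s)\le|\hat v-v_s|+\length\alpha_s+|\hat w-w_s|.
\end{equation}
Since $g_i\ge|\hat v|-O(1)$ and $h_i\ge|\hat w|-O(1)$, it follows that $g_i=|\hat v|+O(1)$.

\parit{Test point.}
Let $D$ be the disc of radius $1/R$ centered at $\hat v$; note that $D\cap P_s$ is a sector.
Starting from $y_s$, make two moves.
First, bring the inner punctures into $D$, moving them inside $P_s$ while the outer ones stay put.
Second, shrink the inner group to $2\cdot\hat v$ and the outer group to $0$ by simultaneous homotheties.
We arrive at a point $q\in\CB^k$ with $|q|=2\cdot\sqrt m\cdot|\hat v|$.

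The point $q$ depends neither on the first move nor on $s$.
Indeed, suppose we deform the result of the first move, keeping the inner punctures in $D$ and the outer ones near $0$.
The second move shrinks this deformation to a point, so $q$ does not change.
Since $P_s$ is a topological disc, its configuration space is homotopy equivalent to that of the sector $D\cap P_s$.
Thus the results of any two first moves differ by such a deformation.
Finally, a first move for $s$ can be perturbed into a first move for any nearby value, so $q$ is locally constant in $s$.

\parit{Estimate.}
In the first move, the inner punctures may run simultaneously, at constant speeds, along almost shortest paths to $\hat v$.
Collisions have codimension two, so a small perturbation removes them.
Let $\bar g$ and $\bar h$ be the averages of the $g_i$ and the $h_i$.
Since $g_i-\bar g=O(1)$ and $\bar g\to\infty$, the length of this move is at most
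\[\sqrt{\textstyle\sum_i g_i^2}+o(1)=\sqrt{m\cdot\bar g^2+O(1)}+o(1)=\sqrt m\cdot\bar g+o(1).\]
The second move has length $\sqrt{m\cdot|\hat v|^2+O(1)}=\sqrt m\cdot|\hat v|+o(1)$.
Substituting these bounds for $s=0$ and $s=1$ into \eqref{eq:eta}, we get the first of the inequalities
\[\bar g(0)+\bar g(1)\ge2\cdot|\hat v|-\eta-o(1),
\qquad
\bar h(0)+\bar h(1)\ge2\cdot|\hat w|-\eta-o(1);\]
the second follows by symmetry.
Add them and apply \eqref{eq:chord}.
It remains to note that
\[2\cdot|\hat v|-|\hat v-v_0|-|\hat v-v_1|\to\langle v_0+v_1,\tfrac{v}{|v|}\rangle=2\cdot|v|,\]
and likewise for $w$.
\qeds

\parbf{Proof of \ref{thm:pull-tight}.}
We can assume that our curves surround a puncture; otherwise $f\equiv0$.
Fix $x\in\CB^n$.
After a rotation, its points $c_j$ have distinct real parts, so we can separate them by $r-1$ vertical lines, called \emph{walls}.
As the sets $S_j$, take the resulting open \emph{strips} (the outer ones are half-planes).

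\parit{Reduced curves.}
Consider a curve for $y\in U$ that is transversal to the walls; they cut it into \emph{arcs}.
A \emph{bigon} is a disc without punctures bounded by an arc and a segment of a wall.
A curve with no bigons is called \emph{reduced}.
An innermost bigon can be removed by pushing its arc just across the wall, and this shortens the curve.
So reduced curves suffice to compute $f$ near $x$.

It is standard that isotopic reduced curves are isotopic through reduced curves; compare to \cite[Lemma~3.15]{ks}.
Here is the reason.
Up to isotopies transversal to the walls, a generic isotopy is a sequence of removals of innermost bigons and their inverses.
A removal decreases the number of crossings.
Two innermost bigons either are disjoint, and then their removals commute, or share one corner, and then their removals give the same result.
Thus Newman's diamond lemma \cite{newman} (a terminating, locally confluent system of moves has unique normal forms) applies.

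The set $U$ is connected, and a path in $U$ extends to an isotopy of the plane that fixes the walls.
Therefore every reduced curve for a point of $U$ can be deformed, together with its punctures, through such curves into one fixed \emph{model} curve.
For each curve, choose such a deformation; it matches the arcs and crossings of the curve with those of the model.
Let $N$ be the number of crossings.

\parit{Cost.}
Call an array $\bm e$ of $N$ points \emph{admissible} if its points lie on the same walls as the crossings of the model, and in the same order.
The average of two admissible arrays is admissible.

Given such $\bm e$, consider an arc of the model in $S_j$, and let $v$ and $w$ be the points of $\bm e$ that correspond to its ends.
Call the arc \emph{slack} if it joins different walls, all punctures of the strip lie below it, and $c_j$ lies strictly below $[v,w]$; or if the same holds with ``above'' in both places.
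The \emph{cost} of the arc is $|v-w|$ if it is slack, and $|v-c_j|+|c_j-w|$ otherwise.
Let $\Lambda(\bm e)$ be the total cost, and let $\Lambda$ be its infimum over admissible arrays.
(If $N=0$, set $\Lambda=0$; in this case \eqref{eq:upper} and \eqref{eq:lower} below are evident.)

\parit{Upper bound.}
Let us show that if $a$ is near $x$ and $f(a)<\infty$, then
\begin{equation}\label{eq:upper}
\limsup_{\delta\to0}f(\delta\cdot a)\le\Lambda.
\end{equation}
Fix an admissible array $\bm e$.
Take a regular point $y$ close to $a$ with a reduced curve of length at most $f(a)+1$.
Shrink the contents of each strip toward $c_j$ by the factor $\delta$, and join the ends of the shrunken arcs to the corresponding points of $\bm e$ by line segments.
The orders agree, so we get a curve for $\delta\cdot y$.

Now replace each slack arc by its segment $[v,w]$.
For small $\delta$, this is still a curve for $\delta\cdot y$.
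Indeed, suppose the punctures lie below a slack arc.
Then all arcs above it are slack, since there are no bigons, while the punctures and the arcs below it lie below $[v,w]$.

The new curve has length at most $\Lambda(\bm e)+C\cdot\delta$.
The original curve surrounds a puncture and has bounded length, so neither $C$ nor the required smallness of $\delta$ depends on $y$.
Letting $y\to a$ and then $\delta\to0$, we get \eqref{eq:upper}.

Taking $a$ regular, we see that $f(x)\le\Lambda<\infty$.
Since $x$ is arbitrary, $f$ is finite, and \eqref{eq:upper} holds for all $a$ near $x$.

\parit{Lower bound.}
Let us show that if $a$ and $b$ are near $x$, and $x$ is their midpoint, then
\begin{equation}\label{eq:lower}
f(a)+f(b)\ge2\cdot\Lambda.
\end{equation}
Given a small $\eta>0$, choose regular points $y_0$ and $y_1$ within distance $\eta/2$ of $a$ and $b$, with reduced curves of lengths at most $f(a)+\eta$ and $f(b)+\eta$.
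The tip of $\CB^{k_j}$ is a midpoint of $a^j$ and $b^j$; so, by \eqref{eq:cone}, the points $y_0^j$ and $y_1^j$ satisfy \eqref{eq:eta}.
Let $\bm e$ be the average of the two arrays of crossings.
It is enough to show that any two corresponding arcs satisfy
\[\length\alpha_0+\length\alpha_1\ge2\cdot\text{cost}-2\cdot\eta;\]
then we sum over the $N$ arcs and let $\eta\to0$.

If the arc is slack or $c_j\in[v,w]$, then the cost is $|v-w|$, and the triangle inequality does the job.

Otherwise, move the origin to $c_j$; note that $v$ and $w$ are not parallel.
The deformation through the model provides a path $y_s^j$ and arcs $\alpha_s$; let us check that the corner lemma applies to them.
The segments $[v_s,R\cdot v]$ and $[w_s,R\cdot w]$ run outside $S_j$.
They do not meet, since either they lie on different sides of the strip, or $v_s$ and $w_s$ lie on one wall in the same order as $v$ and $w$.
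The segment $[R\cdot v,R\cdot w]$ is far from the origin.
So $P_s$ is a simple polygon with no punctures of $y_s^j$ on its boundary.

If both ends of $\alpha_s$ lie on one wall, then $P_s$ contains the disc that $\alpha_s$ cuts from the strip; this disc has a puncture since it is not a bigon.
If they lie on different walls and, say, $0$ is below $[v,w]$, then $P_s$ contains all punctures of the strip above $\alpha_s$; there is at least one since the arc is not slack.
Thus the lemma applies and gives the needed inequality.

\parit{Conclusion.}
Applying \eqref{eq:lower} to $a=b=x$, we get $f(x)=\Lambda$.
Let $\gamma$ be a geodesic with $\gamma(t)=x$.
It is radial on each side of $x$; so \eqref{eq:upper} and lower semicontinuity imply that $f\circ\gamma$ is continuous at $t$.
If $t$ is an interior point, then \eqref{eq:lower} gives
\[f(\gamma(t-\varepsilon))+f(\gamma(t+\varepsilon))\ge2\cdot f(\gamma(t))\]
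for all small $\varepsilon>0$.
A continuous function with this property at every interior point is convex.
\qeds

\section{Postscript}

The letter states its results in somewhat greater generality; let us recover the remaining cases.

\parbf{Open curves.}
The defining curve in \cite{letter} may run between two ideal points, say in the directions of unit vectors $u_1$ and $u_2$.
It is assumed that the curve tightens to a shortest polygonal line with vertices at the punctures.
An end that leaves a point $v$ in the direction $u_i$ contributes $-\langle v,u_i\rangle$ to the length of this line.
Denote by $f_\infty$ the resulting function, extended to $\CB^n$ by the lower limit.
Let us show that it is convex.

Consider only the points with punctures in the disc $|z|<\rho$.
For a large $R$, add two motionless punctures $z_i$ within distance $1/R$ of $R\cdot u_i$; if $u_1=u_2$, place them in the same order as the ends of the curve.
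Outside the circle $|z|=2\cdot\rho$, the tight line consists of two half-lines.
(If it has no vertices and misses the disc, first translate it until it touches the disc.)
Redirect these half-lines to $z_1$ and $z_2$; this defines a class of simple arcs from $z_1$ to $z_2$.
Let $f_R$ be the pull-tight function of the boundary of a thin neighborhood of such an arc; it is twice the length of the tight arc in this class.

Conversely, outside the circle the tight arc consists of two segments, which can be redirected to infinity.
If an end crosses the circle at $v$, then its two possible contributions differ by
\[|z_i-v|+\langle v,u_i\rangle=R+O(1/R).\]
Each of the two tight curves is shortest in its class, so
\[f_\infty=\tfrac12\cdot f_R-2\cdot R+O(1/R)\]
uniformly on the regular points under consideration, and hence for the lower limits as well.
As we saw in Section~1, adding motionless punctures sends geodesics to geodesics.
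Thus, along any geodesic segment, $f_\infty$ is a uniform limit of continuous convex functions.

\parbf{Masses.}
One may give the punctures masses $\mu_i>0$ and measure the speed as $(\sum_i\mu_i\cdot|p_i'|^2)^{1/2}$.
Only the corner lemma notices the difference.
In its proof, $m$ becomes the total mass of the inner punctures, the sums and averages become weighted, and the error $2\cdot\eta$ gets divided by $\sqrt{\min_i\mu_i}$.
Hence both theorems hold for arbitrary masses, as was observed in \cite{letter}.

\end{document}
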